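\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\allowdisplaybreaks

\begin{document}

\title{Pointwise comparison of fundamental solutions to non-divergence form parabolic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the fundamental solution of a uniformly parabolic equation in non-divergence form is pointwise comparable with that of its principal part, with an explicit bound on their ratio. The leading coefficients need only be measurable. In dimension $d\ge2$ the drift may belong to $L^{2d+1}$ and the potential to $L^{d+1}$, and neither exponent can be lowered. If the principal part has Gaussian bounds, they pass to the full equation for drifts in $L^q$, $q>d+2$, and potentials in $L^r$, $r>(d+2)/2$. This removes the Sobolev, continuity and boundedness assumptions from Kusuoka's Gaussian estimate. The proof combines the logarithmic transformation with a version of Krylov's estimate weighted by the gradient of a solution.
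\end{abstract}

{\bf 2020 AMS Classification Numbers:} 35K08, 35K10, 35B65, 60H30, 60J60.

\section{Introduction and main result}

Let $\Lambda\ge1$, and let $a=(a_{ij})$ be a measurable function on $\R\times\R^d$ whose values are symmetric matrices with
\begin{equation}\label{ell}
\Lambda^{-1}I\le a(t,x)\le\Lambda I .
\end{equation}
Take $b\in L^q(\R^{1+d};\R^d)$ and $c\in L^r(\R^{1+d})$, where infinite exponents are allowed, and put
\[
L^0_t=\frac12\sum_{i,j=1}^d a_{ij}(t,x)\partial_i\partial_j,\qquad
L_t=L_t^0+\langle b(t,x),\nabla\rangle+c(t,x).
\]
We study the terminal value problem
\begin{equation}\label{PDE}
\partial_su+L_su=0\quad(s<t),\qquad u(t,\cdot)=f,
\end{equation}
which becomes the usual Cauchy problem when time is reversed. Our question is how far the fundamental solution for $L$ can be from the one for $L^0$.

In divergence form, two-sided Gaussian bounds hold for measurable $a$ and survive subcritical lower-order terms (see \cite{Ar}). In non-divergence form they can fail for continuous $a$, and the fundamental solution can even be a singular measure at a given time (see \cite{FK}). For measurable $a$, Escauriaza \cite{Es} estimated the kernel of $L^0$ in terms of a positive solution of the adjoint equation. Gaussian bounds are known under Dini conditions \cite{PE}, and for $L^0$ under Dini mean oscillation in $x$ \cite{DEK,DKL,DKL2,KLS}. Rough lower-order terms have been treated by methods that use the regularity of $a$. These include the parametrix method for H\"older continuous $a$ \cite{MPZ} and, for the adjoint equation, Zvonkin's transformation under Dini mean oscillation \cite{BRS,GK}.

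Kusuoka \cite{Ku} took the Gaussian bounds for $L^0$ as a hypothesis. For bounded $b$ and $c$ he deduced Gaussian bounds for $L$, and $(1-\varepsilon)$-H\"older continuity in the initial point. He also assumed that $a$ is continuous in $x$, and that the derivatives $\partial_ja_{ij}$ are bounded, uniformly in $t$, in a weighted $L^\theta$ space with $\theta\ge d$, $\theta>2$. We show that the two kernels are comparable without any of these three hypotheses, and we determine how singular $b$ and $c$ may be.

We now describe the setting. Coefficients are called \emph{regular} if they and all their $x$-derivatives are bounded and are continuous except for jumps at finitely many times. In that case \eqref{PDE} has a classical fundamental solution $p(s,x;t,y)$, which is positive and continuous (see \cite{Fr}). The one for $L^0$ is denoted by $p^0$.

For measurable coefficients uniqueness may fail (see \cite{Na,Sa}), so we work with approximations. Fix regular $(a_n,b_n,c_n)$ converging almost everywhere to $(a,b,c)$, such that $a_n$ satisfies \eqref{ell}, $\|b_n\|_q\le\|b\|_q$ and $\|c_n\|_r\le\|c\|_r$. Mollifications are an example. Let $p_n$ and $p_n^0$ be the corresponding kernels. By a \emph{fundamental solution} for $L$ we mean a family of finite measures $P(s,x;t,dy)$ which satisfies the Chapman--Kolmogorov equation, tends weakly to $\delta_x$ as $t\downarrow s$, and solves
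\begin{equation}\label{forward}
\partial_t\int\phi(y)P(s,x;t,dy)=\int L_t\phi(y)P(s,x;t,dy),\qquad \phi\in C_0^\infty(\R^d),
\end{equation}
in the sense of distributions on $t>s$.

Throughout, $h=t-s$. The Gaussian bounds for the principal part read
\begin{equation}\label{gauss}
C_{\rm G}^-h^{-d/2}e^{-\gamma_{\rm G}^-|x-y|^2/h}\le p_n^0(s,x;t,y)\le C_{\rm G}^+h^{-d/2}e^{-\gamma_{\rm G}^+|x-y|^2/h},
\end{equation}
with positive constants independent of $n$. We assume one of the following.
\begin{itemize}
\item[(A)] $d\ge2$, $q\ge2d+1$ and $r\ge d+1$. Nothing beyond \eqref{ell} is required of $a$.
\item[(B)] $d\ge1$, $q>d+2$, $r>(d+2)/2$, and the upper bound in \eqref{gauss} holds.
\end{itemize}
Put
\[
\delta_1=\frac12-\frac{d+2}{2q},\quad \delta_2=1-\frac{d+2}{2r},\quad \delta=\delta_1\wedge\delta_2,\quad
\mu=\|b\|_q^{1/\delta_1}+\|c\|_r^{1/\delta_2}.
\]

\begin{thm}\label{main}
Assume \eqref{ell}, and either {\rm(A)} or {\rm(B)}. Along a subsequence, $p_n^0(s,x;t,y)dy$ and $p_n(s,x;t,y)dy$ converge weakly for all $s<t$ and $x$. The limits $P^0$ and $P$ along any such subsequence are fundamental solutions for $L^0$ and $L$. For all $s<t$ and $x$, the measures $P(s,x;t,\cdot)$ and $P^0(s,x;t,\cdot)$ are equivalent, and almost everywhere with respect to them
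\begin{equation}\label{ratio}
\left|\log\frac{P(s,x;t,dy)}{P^0(s,x;t,dy)}\right|\le\Psi:=C(\mu h)^\delta\left(1+\mu h+\frac{|x-y|^2}{h}\right)^{1-\delta}.
\end{equation}
Here $C$ depends only on $d,\Lambda,q,r$, and in case {\rm(B)} on $C_{\rm G}^+,\gamma_{\rm G}^+$.
\end{thm}

For bounded $b$ and $c=0$, the bound $\Psi$ is comparable to
\[
\|b\|_\infty\big(\sqrt h+|x-y|\big)+\|b\|_\infty^2h .
\]
Its growth in $|x-y|$ and $h$ is attained by $a=I$ with constant $b$. In general, Young's inequality gives, for every $\varepsilon>0$,
\begin{equation}\label{young}
\Psi\le\varepsilon\left(1+|x-y|^2/h\right)+C_\varepsilon\mu h .
\end{equation}
So, on bounded time intervals and under (A), $P$ has Gaussian bounds if and only if $P^0$ has them. The next statement contains the main theorem of \cite{Ku}.

\begin{cor}\label{cor}
Assume \eqref{ell}, \eqref{gauss}, $q>d+2$ and $r>(d+2)/2$. Then $P$ has a density $p$ such that the following hold for all $s<t$, almost all $y$, and all $x,z$.
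\begin{itemize}
\item[\rm(i)] For every $\varepsilon>0$,
\[
\frac{e^{-C\mu h}}{Ch^{d/2}}e^{-(\gamma_{\rm G}^-+\varepsilon)|x-y|^2/h}\le p(s,x;t,y)\le \frac{Ce^{C\mu h}}{h^{d/2}}e^{-(\gamma_{\rm G}^+-\varepsilon)|x-y|^2/h}.
\]
Moreover, for some $\alpha_0=\alpha_0(d,\Lambda,\delta)>0$,
\[
|p(s,x;t,y)-p(s,z;t,y)|\le Ce^{C\mu h}h^{-(d+\alpha_0)/2}|x-z|^{\alpha_0}.
\]
\item[\rm(ii)] Suppose also that $q=r=\infty$, and that the functions $a_n(t,\cdot)$ have a common modulus of continuity on $B(0;R)$. Then for every $\alpha\in(0,1)$ and $x,z\in B(0;R/2)$,
\begin{align*}
|\nabla_xp(s,x;t,y)|&\le Ce^{Ch}h^{-(d+1)/2}e^{-\gamma_{\rm G}^+|x-y|^2/(4h)},\\
|\nabla_xp(s,x;t,y)-\nabla_xp(s,z;t,y)|&\le Ce^{Ch}h^{-(d+1+\alpha)/2}|x-z|^\alpha .
\end{align*}
\end{itemize}
In {\rm(i)}, $C$ depends only on $d,\Lambda,q,r,\varepsilon$ and the constants in \eqref{gauss}. In {\rm(ii)} it also depends on $\mu,\alpha,R$ and the modulus.
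\end{cor}

Part (ii) improves the index $1-\varepsilon$ of \cite{Ku} to $2-\varepsilon$. Once (i) is known, it follows from the standard interior Sobolev estimates.

The exponents in (B) fill the subcritical range, as in Aronson's theorem. The exponent $2d+1$ in (A) is not predicted by scaling. It is also below $2d+2$, the exponent at which Krylov's estimate controls $\int|b|^2dt$ and makes Girsanov's transformation available. It is nevertheless exact.

\begin{thm}\label{sharp}
Let $d\ge2$.
\begin{itemize}
\item[\rm(i)] For each $q\in[1,2d+1)$ there are $\Lambda$ and regular coefficients $(a_m,b_m,0)$ satisfying \eqref{ell}, such that $\|b_m\|_q\to0$ and
\[
\min_{1/4\le t\le1,\ |y|\le1}\ \frac{p_m(0,0;t,y)}{p_m^0(0,0;t,y)}\longrightarrow0 .
\]
\item[\rm(ii)] For each $r\in[1,d+1)$ there are $\Lambda$ and regular coefficients $(a_m,0,c_m)$ satisfying \eqref{ell}, such that $\|c_m\|_r\to0$ and $\int p_m(0,0;1,y)dy\to\infty$.
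\end{itemize}
\end{thm}

Part (ii) expresses the optimality of $d+1$ in the parabolic Aleksandrov estimate. For $d=1$ that optimality is due to Dong and Li \cite{DL}.

The paper is arranged as follows. In Section \ref{s2} we represent the logarithm of the ratio of two solutions by conditioned diffusions. Pinned diffusions are used for this problem in \cite{Ku,QZ}, and the logarithmic transformation is used for density estimates in \cite{Sh}. Section \ref{s3} prepares the estimates. The main one is Lemma \ref{weighted}, in which a solution is used as a space coordinate in Krylov's estimate. In Section \ref{s4} we prove \eqref{ratio} for regular coefficients, and in Section \ref{s5} we pass to the limit. Section \ref{s6} proves Theorem \ref{sharp}.

We write $B(x;R)$ for open balls, $B_R=B(0;R)$, $\sigma=a^{1/2}$ and $|\xi|_a^2=\langle a\xi,\xi\rangle$. The process $W$ is a $d$-dimensional Brownian motion. In Sections \ref{s2}--\ref{s4} the coefficients are regular, and $C$ depends only on the quantities listed in Theorem \ref{main}.

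\section{Probabilistic representation of the ratio}\label{s2}

Fix $x,y\in\R^d$. Let $f=f_0+\varepsilon$, where $0\le f_0\in C_0^\infty(B(y;1))$ and $\varepsilon>0$. Let $u$ and $u^0$ solve \eqref{PDE} for $L$ and $L^0$, with terminal time $1$. On $[0,1]\times\R^d$ they are bounded away from zero, and they and their $x$-derivatives are bounded. The functions $v=\log u^0$ and $w=\log(u/u^0)$ satisfy $w(1,\cdot)=0$ and
\begin{align*}
(\partial_t+L^0_t)v&=-\tfrac12|\nabla v|_a^2,\\
(\partial_t+L^0_t)w&=-\tfrac12|\nabla w|_a^2-\langle a\nabla v,\nabla w\rangle-\langle b,\nabla(v+w)\rangle-c .
\end{align*}
Set $\beta^-=a\nabla v$ and $\beta^+=b+a\nabla(v+w)$, and solve
\[
dX^\pm_t=\sigma(t,X_t^\pm)dW_t+\beta^\pm(t,X_t^\pm)dt,\qquad X_0^\pm=x .
\]
These are the Doob transforms associated with $u^0$ and $u$. They approximate the diffusions pinned at $y$ when $f$ concentrates there.

By It\^o's formula, for $\phi=v,w$,
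\[
d\phi(t,X_t^\pm)=\langle\sigma\nabla\phi,dW_t\rangle+\gamma^\pm_\phi dt,
\]
where
\begin{align*}
\gamma_v^-&=\tfrac12|\nabla v|_a^2,&
\gamma_w^-&=-\tfrac12|\nabla w|_a^2-\langle b,\nabla(v+w)\rangle-c,\\
\gamma_v^+&=\tfrac12|\nabla v|_a^2+\langle a\nabla w+b,\nabla v\rangle,&
\gamma_w^+&=\tfrac12|\nabla w|_a^2-\langle b,\nabla v\rangle-c .
\end{align*}
Here and below, integrands are evaluated along the process in question. Put
\[
g=|b|\,(|\nabla v|+|\nabla w|)+|c| .
\]
Since $w(0,x)=-E\int_0^1\gamma_w^\pm dt$, we obtain
\begin{equation}\label{rep}
\pm w(0,x)\le E\int_0^1\Big(g-\frac1{2\Lambda}|\nabla w|^2\Big)(t,X_t^\pm)\,dt .
\end{equation}
For both signs we also have
\begin{align}
&|\beta^\pm|\le|b|+\Lambda(|\nabla v|+|\nabla w|),\qquad
|\gamma_v^\pm|+|\gamma_w^\pm|\le C(|\nabla v|^2+|\nabla w|^2+g),\label{drifts}\\
&\gamma_v^\pm\ge\frac1{4\Lambda}|\nabla v|^2-\Lambda|\nabla w|^2-g.\label{coercive}
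\end{align}

\section{Estimates}\label{s3}

We use the Krylov--Safonov theorem \cite{KS}. A nonnegative solution $U$ of $(\partial_t+L_t^0)U=0$ in $[\tau,\tau+2\ell^2]\times B(z;2\ell)$ satisfies
\[
U(\tau+\ell^2,z_1)\le CU(\tau,z_2),\qquad z_1,z_2\in B(z;\ell).
\]
Bounded solutions satisfy the corresponding scale-invariant interior H\"older estimate. The constants and the exponent depend only on $d$ and $\Lambda$.

\begin{lem}\label{harnack}
Let $t_k=1-2^{-k}$ and $D=1+|x-y|^2$. Then
\[
\sup_zv(t_k,z)-v(0,x)\le C(k+D),\qquad k\ge0 .
\]
\end{lem}

\begin{proof}
We show that $\sup_zU(t_k,z)\le e^{C(k+D)}U(0,x)$ for $U=p^0(\cdot,\cdot;1,y')$ with $|y'-y|\le1$. The same inequality then holds for $u^0$, which is a positive superposition of such functions and a constant.

Extended by zero for $t\ge1$, $U$ is a solution away from $(1,y')$. Let $k\ge2$, $\ell=2^{-k/2}$ and
\[
\Gamma=\big(\{t_k\}\times\overline{B(y';\ell)}\big)\cup\big([t_k,1]\times\partial B(y';\ell)\big).
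\]
Since $U$ vanishes at spatial infinity, the maximum principle gives $\sup_zU(t_k,z)\le\max_\Gamma U$. Each point of $\Gamma$ is joined to $(t_{k-1},y')$ by a bounded number of Harnack cylinders that avoid the pole. Hence $\sup_zU(t_k,z)\le CU(t_{k-1},y')$, and by iteration
\[
\sup_zU(t_k,z)\le C^kU(1/2,y').
\]
A chain of at most $CD$ cylinders gives $U(1/2,y')\le e^{CD}U(0,x)$. The cases $k=0,1$ follow because $\sup_zU(t,z)$ is nondecreasing in $t<1$.
\end{proof}

Next we recall Krylov's estimate for semimartingales, in the form of \cite[Lemma 4.1]{Kr20}, which goes back to \cite{Kr86}. Let $dZ_t=\Sigma_tdW_t+\Gamma_tdt$ in $\R^d$ on a time interval $J$, with progressively measurable $\Sigma$ and $\Gamma$. Then for every Borel function $F\ge0$,
\begin{equation}\label{krylov}
E\int_JF(t,Z_t)|\det\Sigma_t|^{\frac2{d+1}}dt\le C(d)\left[E\int_J|\Sigma_t|^2dt+\Big(E\int_J|\Gamma_t|dt\Big)^2\right]^{\frac d{2d+2}}\|F\|_{d+1}.
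\end{equation}
No nondegeneracy is required, and the starting point may be random.

In the next two lemmas, $dX_t=\sigma(t,X_t)dW_t+\beta(t,X_t)dt$ on a bounded interval $J$, with bounded $\beta$.

\begin{lem}\label{weighted}
Let $\phi$ and $\nabla\phi$ be continuous, and suppose that
\[
d\phi(t,X_t)=\langle\sigma\nabla\phi,dW_t\rangle+\gamma_tdt .
\]
Let $R$ and $S$ be positive numbers such that
\[
R\ge|J|^{1/2}+E\int_J|\beta|\,dt,\qquad
S\ge\Big(E\int_J|\nabla\phi|^2dt\Big)^{1/2}+E\int_J|\gamma_t|\,dt .
\]
Then for every Borel function $F\ge0$,
\begin{equation}\label{wk}
E\int_JF\,|\nabla\phi|^{\frac1{d+1}}dt\le C(R^{d-1}S)^{\frac1{d+1}}\|F\|_{d+1}.
\end{equation}
Moreover, for $k\in[d+1,\infty]$ and $q\in[2d+1,\infty]$,
\begin{align}
E\int_JF\,dt&\le C\|F\|_k\,R^{\frac dk}|J|^{1-\frac{d+1}k},\label{k0}\\
E\int_JF|\nabla\phi|\,dt&\le C\|F\|_q\,(R^{d-1}S)^{\frac1q}\Big(E\int_J|\nabla\phi|^2dt\Big)^{\frac12-\frac1{2q}}|J|^{\frac12-\frac{2d+1}{2q}}.\label{k1}
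\end{align}
\end{lem}

\begin{proof}
It suffices to prove \eqref{wk} with $|\partial_1\phi|$ in place of $|\nabla\phi|$, since the other derivatives are treated in the same way. Define
\[
\Phi_t(x)=\Big(\frac{\phi(t,x)}S,\frac{x_2}R,\dots,\frac{x_d}R\Big),\qquad
j=|\det\nabla\Phi_t|=\frac{|\partial_1\phi|}{R^{d-1}S}.
\]
For $Z_t=\Phi_t(X_t)$, the bracket in \eqref{krylov} is at most $C$, and $|\det\Sigma_t|\ge\Lambda^{-d/2}j(t,X_t)$. Put
\[
\tilde F(t,z)^{d+1}=\sum_{x:\ \Phi_t(x)=z,\ j(t,x)>0}\frac{F(t,x)^{d+1}}{j(t,x)} .
\]
The map $(t,x)\mapsto(t,\Phi_t(x))$ is a local homeomorphism on $\{j>0\}$, so $\tilde F$ is Borel. The area formula gives $\|\tilde F\|_{d+1}\le\|F\|_{d+1}$. Where $j(t,X_t)>0$, we have
\[
\tilde F(t,Z_t)\ge(Fj^{-1/(d+1)})(t,X_t).
\]
Thus \eqref{krylov}, applied to $Z$ and $\tilde F$, yields $E\int_JFj^{1/(d+1)}dt\le C\|F\|_{d+1}$. This proves \eqref{wk}.

For \eqref{k0}, apply \eqref{krylov} to $X$ and $F^{k/(d+1)}$, and use H\"older's inequality. For \eqref{k1}, write
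\[
F|\nabla\phi|=\Big(F^{\frac q{d+1}}|\nabla\phi|^{\frac1{d+1}}\Big)^{\frac{d+1}q}\big(|\nabla\phi|^2\big)^{\frac{q-1}{2q}}\cdot1^{\frac{q-2d-1}{2q}} .
\]
The three outer exponents are nonnegative and add up to $1$, so H\"older's inequality and \eqref{wk} apply. For infinite exponents the claims are elementary.
\end{proof}

\begin{lem}\label{entropy}
Suppose that $p^0$ satisfies the upper bound in \eqref{gauss}. Let $k>(d+2)/2$, $\theta=1-(d+2)/(2k)$ and $Y\ge1+E\int_J|\beta|^2dt$. Then for every bounded Borel function $F\ge0$,
\[
E\int_JF\,dt\le C(k)\|F\|_k|J|^\theta Y^{1-\theta}.
\]
\end{lem}

\begin{proof}
Let $J'\subset J$ be an interval, and let $E^0$ refer to the diffusion without drift. By the Gaussian bound and H\"older's inequality,
\begin{equation}\label{kato}
\sup_{s\in J',\,z}E^0_{s,z}\int_s^{\sup J'}F\,dt\le\lambda:=C\|F\|_k|J'|^\theta .
\end{equation}
Khas'minskii's lemma gives $E^0\exp\big((2\lambda)^{-1}\int_{J'}F\,dt\big)\le2$ for every starting point. By Girsanov's theorem, the relative entropy of the law of $X$ on $J'$, with respect to the driftless law with the same initial distribution, is $\frac12E\int_{J'}|\sigma^{-1}\beta|^2dt$. The entropy inequality therefore gives
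\[
E\int_{J'}F\,dt\le2\lambda\Big(\log2+\frac\Lambda2E\int_{J'}|\beta|^2dt\Big).
\]
Divide $J$ into $\lceil Y\rceil$ equal intervals and sum over them.
\end{proof}

\section{The comparison for regular coefficients}\label{s4}

\begin{prop}\label{smooth}
Let the coefficients be regular, and assume {\rm(A)}, or {\rm(B)} with $p^0$ in place of $p_n^0$. Then $|\log(p/p^0)(s,x;t,y)|\le\Psi$ for all $s<t$ and $x,y\in\R^d$.
\end{prop}

\begin{proof}
Parabolic rescaling of $[s,t]$ to $[0,1]$ replaces $\mu$ by $\mu h$, and preserves \eqref{ell} and \eqref{gauss}. So let $s=0$ and $t=1$. We use the notation of Section \ref{s2}, and let $X$ be either of $X^\pm$. For $J_k=[t_k,t_{k+1}]$, $k\ge0$, put
\[
H_k=E\int_{J_k}|\nabla v|^2dt,\qquad G_k=E\int_{J_k}|\nabla w|^2dt,\qquad T_k=M_k+E\int_{J_k}g\,dt,
\]
where
\[
M_k=|J_k|^{-1}\Big(E\int_{J_k}|b|\,dt\Big)^2\ \text{ in case (A)},\qquad M_k=E\int_{J_k}|b|^2dt\ \text{ in case (B)}.
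\]
The sums $G=\sum G_k$ and $T=\sum T_k$ are finite because the coefficients are regular. Let
\[
Y_k=1+\mu+H_k+G_k+T_k,\qquad m_k=\mu|J_k|\le Y_k .
\]
Note that $\|b\|_q|J_k|^{\delta_1}\le m_k^{\delta_1}$ and $\|c\|_r|J_k|^{\delta_2}\le m_k^{\delta_2}$. We claim that
\begin{equation}\label{three}
\begin{gathered}
M_k\le Cm_k^{2\delta_1}Y_k^{1-2\delta_1},\qquad E\int_{J_k}|c|\,dt\le Cm_k^{\delta_2}Y_k^{1-\delta_2},\\
E\int_{J_k}|b||\nabla\phi|\,dt\le Cm_k^{\delta_1}Y_k^{1-\delta_1}\qquad(\phi=v,w).
\end{gathered}
\end{equation}

In case (A), by \eqref{drifts} we may take $R=C|J_k|^{1/2}Y_k^{1/2}$ and $S=CY_k$ in Lemma \ref{weighted}. Then \eqref{k0} and \eqref{k1} bound the three quantities by
\[
Cm_k^{2\delta_1}Y_k^{d/q},\qquad Cm_k^{\delta_2}Y_k^{d/(2r)},\qquad Cm_k^{\delta_1}Y_k^{1/2+d/(2q)},
\]
respectively. These imply \eqref{three} since $Y_k\ge1$.

In case (B), \eqref{drifts} gives $E\int_{J_k}|\beta|^2dt\le CY_k$. Lemma \ref{entropy}, applied to $|b|^2\in L^{q/2}$ and $|c|\in L^r$, gives the first two bounds. The third follows from the first by the Cauchy--Schwarz inequality.

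Since $m_k\le Y_k$, \eqref{three} implies
\begin{equation}\label{local}
T_k\le C(\mu2^{-k})^\delta Y_k^{1-\delta}.
\end{equation}

To bound $Y_k$, we use Lemma \ref{harnack}:
\[
E\int_0^{t_{k+1}}\gamma_v\,dt=E[v(t_{k+1},X_{t_{k+1}})]-v(0,x)\le C(k+D).
\]
By \eqref{coercive} this gives $H_k\le C(k+D+G+T)$, and so $Y_k\le C(k+D+\mu+G+T)$. Insert this in \eqref{local} and sum over $k$. The growth in $k$ is absorbed by the factor $2^{-k\delta}$. Using Young's inequality and $\mu\le\mu^\delta(D+\mu)^{1-\delta}$, we obtain
\[
2T\le C\mu^\delta(D+\mu+G+T)^{1-\delta}\le C\mu^\delta(D+\mu)^{1-\delta}+\frac{G+T}{2\Lambda}.
\]
Hence
\[
T-\frac G{2\Lambda}\le C\mu^\delta(D+\mu)^{1-\delta}
\]
for both processes. By \eqref{rep}, the right-hand side bounds $|\log(u/u^0)(0,x)|$. Let $\varepsilon\downarrow0$ in $f=f_0+\varepsilon$, and then let $f_0$ tend to the unit mass at $y$. The proposition follows from the continuity of $p$ and $p^0$.
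\end{proof}

\begin{rem}\rm
In case (B) the norms enter only through \eqref{kato}. The proposition therefore holds with the same proof for $b\in L^{q_2}_tL^{q_1}_x$ and $c\in L^{r_2}_tL^{r_1}_x$, where $q_i\ge2$ and $r_i\ge1$, provided that
\[
\delta_1=\frac12-\frac d{2q_1}-\frac1{q_2}>0,\qquad \delta_2=1-\frac d{2r_1}-\frac1{r_2}>0 .
\]
Also, the upper bound in \eqref{gauss} is used only at times in $[s,t]$.
\end{rem}

\section{The case of general coefficients (Proof of the main theorem)}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{smooth} applies to $p_n$ and $p_n^0$ with the same $\Psi$ for all $n$. The exponential martingale inequality gives $\int e^{2\gamma|x-y|^2/h}p_n^0dy\le C$ for some $\gamma=\gamma(d,\Lambda)>0$. Together with \eqref{young} and $|p_n-p_n^0|\le\Psi e^\Psi p_n^0$, this yields
\begin{equation}\label{tails}
\int e^{\gamma|x-y|^2/h}p_n\,dy\le Ce^{C\mu h},\qquad
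\int|p_n-p_n^0|\,dy\le C(\mu h)^\delta\quad\text{if }\mu h\le1 .
\end{equation}

Let $u$ be a bounded solution of the $n$-th equation on $[s,s+h]\times\R^d$, where $\mu h\le1$. Let $0<\ell\le\sqrt h/2$ and $\eta=2\ell\sqrt h$, so that $4\ell^2\le\eta\le h$. On $[s,s+\eta]$, compare $u$ with the solution for the principal part that has the same values at time $s+\eta$. By \eqref{tails} they differ by at most $C(\mu\eta)^\delta\sup|u|$. The Krylov--Safonov estimate applies to the latter solution. So, for some $\alpha_0=\alpha_0(d,\Lambda,\delta)>0$,
\begin{equation}\label{holder}
\mathop{\rm osc}_{[s,s+\ell^2]\times B(x;\ell)}u\le C(\ell/\sqrt h)^{\alpha_0}\sup|u| .
\end{equation}

Write $P_n(s,t)f(x)=\int f(y)p_n(s,x;t,y)dy$. For $f\in C_0^\infty$, \eqref{tails} gives
\[
\|P_n(t,t')f-f\|_\infty\le C_f(t'-t)^\delta
\]
when $t'-t$ is small. With \eqref{holder} and the Chapman--Kolmogorov equation, this shows that the functions $(s,x,t)\mapsto P_n(s,t)f(x)$ are locally bounded and equicontinuous on $\{s<t\}$. The same holds for the principal parts. The Arzel\`a--Ascoli theorem and the tightness in \eqref{tails} give the required subsequence.

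Along any such subsequence the convergence is locally uniform in $(s,x,t)$. Hence the Chapman--Kolmogorov equation and the initial condition pass to the limit. So do the inequalities $e^{-\Psi}p_n^0\le p_n\le e^\Psi p_n^0$, because $\Psi$ is continuous in $y$. This proves \eqref{ratio}.

It remains to check \eqref{forward}. On a compact subset of $\{(t,y):t>s\}$ we have $p_n\le Cp_n^0$. Thus $p_n(s,x;\cdot,\cdot)$ is bounded there in $L^{(d+1)/d}$ in case (A), by \eqref{krylov}, and in $L^\infty$ in case (B). On the other hand, $L_{n,t}\phi\to L_t\phi$ locally in $L^{d+1}$ in case (A), and locally in $L^1$ in case (B). So the equation for $p_n$ passes to the limit. The same argument applies to $p_n^0$.
\end{proof}

\begin{rem}\rm
Suppose that $b$ and $c$ are bounded and that the martingale problem for $L^0$ is well posed. This holds under the continuity assumption of \cite{Ku} (see \cite[Chapter 7]{SV}). Then the martingale problem with drift $b$ is well posed too, by Girsanov's theorem. The usual limiting argument based on Krylov's estimate (see \cite[Section 2.6]{Kr80}) identifies $P$ with the Feynman--Kac kernel of its solution. In particular, $P$ does not depend on the approximation, and it is the fundamental solution studied in \cite{Ku}.
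\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
We first prove the bounds for $p_n$, uniformly in $n$. The Gaussian bounds follow from Proposition \ref{smooth}, \eqref{gauss} and \eqref{young}. The H\"older bound follows from \eqref{holder}, applied to $p_n(\cdot,\cdot;t,y)$ on a time interval of length $(h/2)\wedge\mu^{-1}$. The resulting powers of $1+\mu h$ are absorbed by $e^{C\mu h}$.

For (ii), let $\ell=\frac12\min\{1,R,\sqrt h\}$ and $x\in B_{R/2}$. The interior $W^{1,2}_k$ estimate holds for every $k\in(1,\infty)$ when $a$ is uniformly continuous in $x$ and $b,c$ are bounded (see \cite[Chapter 5]{Kr08}). With the Sobolev embedding, it gives for any solution $u$
\[
\ell|\nabla u(s,x)|+\ell^{1+\alpha}[\nabla u(s,\cdot)]_{C^\alpha(B(x;\ell/2))}\le C\sup_{[s,s+\ell^2]\times B(x;\ell)}|u| .
\]
Apply this to $u=p_n(\cdot,\cdot;t,y)$ and use the Gaussian upper bound. If $|x-z|\ge\ell/2$, the second inequality of (ii) follows from the first.

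The limit $P$ is absolutely continuous by the upper bound. Fix $s<t$. The averages $P(s,x;t,B(y;1/j))/|B(y;1/j)|$ inherit the regularity in $x$ just proved. For almost every $y$ they converge as $j\to\infty$ for all rational $x$, and hence for all $x$ by equicontinuity. Their limit is the required density.
\end{proof}

\section{Optimality of the exponents}\label{s6}

We shall construct solutions whose gradients are large on small sets that the diffusion visits often. The basic configuration is a needle of length about $K^{-1}$ and width $K^{-2}$. The diffusion is returned to it about $K^2$ times, and a bounded solution changes by order one along it. One such configuration requires a large ellipticity constant. We then insert small copies of it into itself, which does not change that constant. Multiscale constructions for other purposes appear in \cite{Na,Sa,DL,LST}.

Write $x=(x_1,x')$ and $Q_R=(-R^2,R^2)\times B_R$. A function is \emph{caloric} if it is annihilated by $\partial_t+\frac12\Delta$. In this section $C$ and the constants in $O(\cdot)$ depend only on $d$.

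\medskip\noindent{\bf Step 1. A quadratic profile and two lemmas.}
Fix $\chi\in C_0^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/8}$. For the diffusion $dZ=\chi(Z)dW$, let
\[
\psi(\tau,\xi)=E_{\tau,\xi}|Z'|_{\,\text{time }1},\qquad 0\le\tau\le1 .
\]
This function is continuous, and caloric in $(0,1)\times B_{1/8}$. Its terminal value $|\xi'|$ is not concave in $\xi_2$. Hence $\partial_2^2\psi(\tau_*,\xi_*)>0$ at some point $(\tau_*,\xi_*)$ of this cylinder. Put
\[
A=\frac{\nabla^2\psi(\tau_*,\xi_*)}{\partial_2^2\psi(\tau_*,\xi_*)},\qquad
\pi(t,x)=\frac12\langle Ax,x\rangle-\frac t2\,{\rm tr}A .
\]
Then $\pi$ is caloric and $A_{22}=1$.

Call $a$ \emph{admissible} if it is regular, uniformly elliptic, and equal to $I$ outside $[0,1]\times\overline{B_6}$. For such $a$, let $u^a$ be the solution of $(\partial_t+L_t^0)u=0$ that equals $\pi$ for $t\ge1$. That is, $u^a(t,x)=E_{t,x}[\pi(1,X_1)]$ for $t\le1$.

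\begin{lem}\label{bounded}
There is $C_0=C_0(d)$ such that $|u^a-\pi|\le C_0$ for every admissible $a$. The bound remains true if $X$ is given a regular drift supported in $[0,1]\times\overline{B_6}$.
\end{lem}

\begin{proof}
Let $\zeta(x)$ be smooth, zero near $\overline{B_6}$ and one outside $B_7$. On $[0,1]\times\R^d$ we have $|\zeta\pi-\pi|\le C$ and $|(\partial_t+L_t)(\zeta\pi)|\le C$, whatever the coefficients in $\overline{B_6}$ are. It\^o's formula gives the bound for $t\in[0,1]$. For $t<0$, use the maximum principle for the heat equation.
\end{proof}

\begin{lem}\label{glue}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Let $U_1,U_2$ be caloric in $Q_4\setminus\overline{Q_1}$, with $|U_i-\pi|\le\varepsilon_0$ there. Then in this set there are smooth $\tilde u$ and $\tilde a$ such that
\[
\partial_t\tilde u+\tfrac12{\rm tr}(\tilde a\nabla^2\tilde u)=0,\qquad \tfrac12I\le\tilde a\le2I,
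\]
with $(\tilde u,\tilde a)=(U_1,I)$ in $Q_2$ and $(\tilde u,\tilde a)=(U_2,I)$ outside $Q_3$.
\end{lem}

\begin{proof}
Let $\tilde u=\zeta U_1+(1-\zeta)U_2$, where $\zeta\in C_0^\infty(Q_3)$ equals one on $Q_2$. Put $e=(\partial_t+\frac12\Delta)\tilde u$. Interior estimates give $|e|+|\nabla^2\tilde u-A|\le C\varepsilon_0$ on $Q_3\setminus Q_2$. There take
\[
\tilde a=I-2e\,\nabla^2\tilde u/|\nabla^2\tilde u|^2,
\]
with the Frobenius norm. Elsewhere take $\tilde a=I$.
\end{proof}

\noindent{\bf Step 2. A degenerate model.}
Let $\kappa\in(0,1/10)$ be small, depending only on $d$, and let $K\ge1/\kappa$ be a large integer. Put
\[
\rho=K^{-2},\qquad N=\lfloor\kappa K^2\rfloor,\qquad z_k=k\rho e_1 .
\]
We call the points $z_k$ \emph{sites}. Let $\mathcal D$ be the operation of running
\[
dX=\sum_{|k|\le K^2}\chi\big((X-z_k)/\rho\big)\,dW
\]
for time $\rho^2$.

Suppose that an open set $O$ is foliated by segments with a smooth direction field $V$. The associated \emph{sweep} leaves points outside $O$ fixed. It moves a point of $O$ to one of the two ends of its segment, with the probabilities that preserve the mean. We use four sweeps.
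\begin{itemize}
\item[$S_0$:] $O=\{0<|x|<2\}$ and $V=x/|x|$.
\item[$S_1$:] $O=\{0<|x'|<H(x_1-|x'|)\}$ and $V=(1,x'/|x'|)$, where $H(y)=1\wedge(2-|y|)^+$.
\item[$S_2$:] $O$ is the union of the open balls with diameters $[z_k,z_{k+1}]$, $|k|\le K^2$, and $V=e_1$.
\item[$S_3$:] $O=\{x_2^2<\zeta(\bar x)(4+2\sin(Kx_1+\vartheta))\}$ and $V=e_2$.
\end{itemize}
In $S_3$, $\bar x$ denotes the coordinates other than $x_2$. The function $\zeta$ is continuous with values in $[0,1]$, equal to one for $|\bar x|\le3$ and to zero for $|\bar x|\ge4$. The phase $\vartheta$ is chosen below. In each case $\overline O\subset B_5$. A sweep acts on functions by linear interpolation along the segments, and in each case it maps $C(\overline{B_5})$ into itself.

A \emph{round} consists of $\mathcal D,S_1,S_2$, in this order. The model performs $S_0$, then $N$ rounds, then $S_3$. Put $t_n=\frac14+\frac n{2N}$. We assign $[0,t_0]$ to $S_0$ and $[t_N,1]$ to $S_3$. In round $n$, $0\le n<N$, we assign $[t_n,t_n+\rho^2]$ to $\mathcal D$, and divide the rest of $[t_n,t_{n+1}]$ between $S_1$ and $S_2$.

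Let $U(t,x)$ be the expected final value of $\pi(1,\cdot)$ for the model started at $(t,x)$, where $t$ is one of the $t_n$ or lies in a $\mathcal D$-interval. It is continuous, and $|U|\le C$ on $\overline{B_5}$. Put $U_n(k)=U(t_n,z_k)$.

Consider a round starting at $z_k$ with $|k|\le K^2/2$. The operation $\mathcal D$ leads to $z_k+\rho\xi$ with $|\xi|\le1/4$. With probability $\rho|\xi'|$, the sweep $S_1$ sends this point to $\{|x'|=1\}$. We then call it \emph{lost}; later rounds do not move it. Otherwise $S_1$ sends it to $(k+\xi_1-|\xi'|)\rho e_1$, and $S_2$ takes it to one of $z_{k-1},z_k,z_{k+1}$. Let $-\nu\in[-1,1]$ be the mean change of the index, conditionally on no loss. It does not depend on $k$. Set
\[
\vartheta=\nu N/K,\qquad \varphi_{n,k}=(k+\nu n)/K .
\]
Call $(n,k)$ \emph{good} if $0\le n<N$ and $|\varphi_{n,k}|\le1$. There are at most $K^3$ good pairs.

\begin{lem}\label{model}
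There is a constant $\pi_0$ such that, for $0\le n\le N$ and $|\varphi_{n,k}|\le2$,
\begin{equation}\label{sine}
|U_n(k)-\pi_0-\sin\varphi_{n,k}|+\big|K\big(U_n(k+1)-U_n(k)\big)-\cos\varphi_{n,k}\big|\le C\sqrt\kappa .
\end{equation}
For each good pair there is $s_{n,k}\in[\frac1{4K},\frac2K]$ such that, for $\tau\in[0,1]$ and $|\xi|\le1/4$,
\begin{equation}\label{cell}
U(t_n+\rho^2\tau,z_k+\rho\xi)=U_{n+1}(k)+s_{n,k}\big(\xi_1-\psi(\tau,\xi)\big)+O(\rho).
\end{equation}
\end{lem}

\begin{proof}
Here $|k|\le N+2K\le3\kappa K^2$. So every site reached from $z_{k-1},z_k,z_{k+1}$ has index at most $K^2/2$ in absolute value. Before $S_3$ the process stays in $\{|\bar x|\le3,\ |x_2|\le1\}$. Since $A_{22}=1$, on this set
\[
S_3\pi(1,\cdot)=\tilde\pi+\sin(Kx_1+\vartheta),\qquad \tilde\pi(x)=\pi(1,x)+2-x_2^2/2 .
\]

Let $\Xi_n$ be the displacement during the last $N-n$ rounds. Its law is the same for all these starting sites. It is bounded by $C$ and has mean zero. A loss has probability at most $N\rho\le\kappa$, and without a loss $|\Xi_n|\le\kappa$. Hence $E|\Xi_n|^2\le C\kappa$, and
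\[
U_n(k)=\tilde\pi(z_k)+\pi_n'+E\sin(\varphi_{n,k}+\Delta_n),\qquad
\Delta_n=K\langle\Xi_n,e_1\rangle+\nu(N-n)/K,
\]
where $\pi_n'=O(\kappa)$ is independent of $k$. The same formula holds with $k\pm1$ in place of $k$.

Conditionally on no loss, $K\Delta_n$ is a sum of $N-n$ independent centered variables, each of variance at most one. Therefore $E[1\wedge|\Delta_n|]\le C\sqrt\kappa$. This proves \eqref{sine} with $\pi_0=\tilde\pi(0)$. The formula also gives
\[
U_n(k+1)-2U_n(k)+U_n(k-1)=O(\rho).
\]

For a good pair put $s_{n,k}=U_{n+1}(k+1)-U_{n+1}(k)$. It lies in the stated interval by \eqref{sine}, if $\kappa$ is small. At $\tau=1$, the left side of \eqref{cell} is, up to $O(\rho)$, the piecewise linear interpolation of $U_{n+1}$ at $k+\xi_1-|\xi'|$. By the bound on second differences, this equals
\[
U_{n+1}(k)+s_{n,k}(\xi_1-|\xi'|)+O(\rho).
\]
Taking expectations along $Z$ gives \eqref{cell} for all $\tau$.
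\end{proof}

\noindent{\bf Step 3. An elliptic approximation of the model.}
For each sweep choose a smooth $\zeta_O\ge0$, positive exactly on $O$, such that $\zeta_OV$ extends smoothly by zero. A sum of cutoff functions with rapidly decreasing weights will do. The diffusion with matrix $\zeta_O^2V\otimes V$ is a bounded martingale on its segment, and it converges to an end of the segment. So its semigroup converges pointwise to the sweep as time tends to infinity. For convex continuous functions the convergence is monotone, hence uniform by Dini's theorem. Differences of such functions are dense, so the convergence is strong on $C(\overline{B_5})$.

Let $\hat a=T\zeta_O^2V\otimes V$ during each sweep, and $\hat a=\sum_k\chi((x-z_k)/\rho)^2I$ during $\mathcal D$. Let $\omega(x)\in[0,1]$ be smooth, zero on $B_5$ and one outside $B_6$. Define
\[
a^*=(1-\varepsilon)(\hat a+\omega^2I)+\varepsilon I\quad\text{for }t\in[0,1],\qquad a^*=I\quad\text{otherwise}.
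\]
This coefficient is admissible. It equals $I$ in the cylinders
\[
\mathcal Z_{n,k}=(t_n,t_n+\rho^2)\times B(z_k;\rho/8),\qquad |k|\le K^2 .
\]
Choose $r_0\le\rho/16$ such that $|U(t_n,x)-U_n(k)|\le\rho$ whenever $|x-z_k|\le r_0$ and $|k|\le K^2$. Let $\tau_7$ be the exit time from $B_7$. We choose first $T$ large and then $\varepsilon$ small, so that the following hold.
\begin{itemize}
\item[(a)] $|u^{a^*}-U|\le\rho$ on $\overline{B_5}$, at all times at which $U$ is defined.
\item[(b)] Started at $(0,x)$ with $|x|\le1$, the process satisfies $\tau_7>t_0$ and $|X_{t_0}|<r_0$ with probability at least $1/4$.
\item[(c)] Let the process start at time $t_n$ in $B(z_k;r_0)$, with $|k|\le K^2/2$. With probability at least $1-\rho$, we have $\tau_7>t_{n+1}$ and $X_{t_{n+1}}\in B(z_j;r_0)$ for some $j$ with $|j-k|\le1$. This remains true if $a^*$ is replaced by any admissible coefficient that agrees with it outside the cylinders $\mathcal Z_{n,k}$.
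\end{itemize}
Indeed, as $\varepsilon\to0$ the paths converge in $L^2$ to those of the degenerate diffusion, uniformly in the starting point, because the dispersion coefficients are Lipschitz. The degenerate diffusion stays in $\overline{B_5}$. Its transition operators converge strongly to those of the model as $T\to\infty$. This gives (a) and (b).

For (c), note that during $\mathcal D$ the coefficient is $\varepsilon I$ on the shell $\rho/4\le|x-z_k|\le\rho/3$. Apply It\^o's formula to a smooth function that is zero inside the shell and one outside it. This shows that the shell is crossed with probability $O(\varepsilon)$, independently of the coefficient in $\mathcal Z_{n,k}$. From any point of $\overline{B(z_k;\rho/3)}$, the sweeps $S_1,S_2$ lead to one of the three sites with probability at least $1-\rho/3$. The approximation just described now gives (c).

\medskip\noindent{\bf Step 4. Iteration.}
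For a good pair, introduce local coordinates $(\tilde t,\tilde x)\in Q_4$ by
\[
t=t_n+\rho^2(\tau_*+\eta^2\tilde t),\qquad x=z_k+\rho(\xi_*+\eta\tilde x).
\]
Here $\eta=\eta(d)$ is so small that the closure of the image lies in $\mathcal Z_{n,k}$. By (a), \eqref{cell} and Taylor's formula for $\psi$,
\[
u^{a^*}=l_{n,k}(\tilde x)-\lambda_{n,k}\,\hat U(\tilde t,\tilde x),\qquad
|\hat U-\pi|\le C\eta+\frac C{K\eta^2},
\]
where $l_{n,k}$ is affine, $\hat U$ is caloric, and
\[
\lambda_{n,k}=s_{n,k}\eta^2\partial_2^2\psi(\tau_*,\xi_*).
\]
Fix $\eta$ small, and take $K$ large, so that $|\hat U-\pi|\le\varepsilon_0$. Then $\lambda_{n,k}\ge(CK)^{-1}$. Fix also $R=R(d)\ge8$ with $C_0R^{-2}\le\varepsilon_0$, and put $\ell=\eta\rho/R$.

Let $a_0=I$ and $\Gamma_0=[0,1]\times\overline{B_1}$. Given an admissible $a_m$, put $u_m=u^{a_m}$. By Lemma \ref{bounded}, the function $R^{-2}u_m(R^2\tilde t,R\tilde x)$ is within $\varepsilon_0$ of $\pi$. It is caloric outside $\overline{Q_1}$. Glue it to $\hat U$ by Lemma \ref{glue}. In the local coordinates of each good pair, define
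\[
a_{m+1}=a_m(R^2\tilde t,R\tilde x)\ \text{ in }Q_2,\qquad a_{m+1}=\tilde a\ \text{ in }Q_4\setminus Q_2 .
\]
Elsewhere put $a_{m+1}=a^*$.

All the $a_m$ are admissible, and satisfy \eqref{ell} with one constant $\Lambda$. The glued function solves the equation for $a_{m+1}$ and equals $u^{a^*}$ outside a compact subset of $(0,1)\times\R^d$. It is therefore $u_{m+1}$. Thus $u_{m+1}=u^{a^*}$ outside the cylinders $\mathcal Z_{n,k}$, and in each $Q_2$
\begin{equation}\label{copy}
u_{m+1}=l_{n,k}-\lambda_{n,k}R^{-2}u_m(R^2\tilde t,R\tilde x).
\end{equation}

Let $\Gamma_{m+1}$ be the union, over the good pairs, of the copies $\{(R^2\tilde t,R\tilde x)\in\Gamma_m\}$. It is a compact subset of $(1/4,1)\times B_1$, and
\begin{equation}\label{volume}
|\Gamma_{m+1}|\le K^3\ell^{d+2}|\Gamma_m|\le K^{-2d-1}|\Gamma_m| .
\end{equation}
For the diffusion with matrix $a_m$ and no drift, define
\[
\Theta_m=\inf_{|x|\le1,\ e\in\R^d}E_{0,x}\int_0^{\tau_7}1_{\Gamma_m}|\nabla u_m+e|\,dt .
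\]
We have $\Theta_0>0$, since $\nabla u_0=Ax$ and $A\ne0$.

\begin{lem}\label{growth}
If $\kappa=\kappa(d)$ is small enough, then $\Theta_{m+1}\ge(CK)^{-1}\Theta_m$.
\end{lem}

\begin{proof}
Run the diffusion with matrix $a_{m+1}$, and condition on the event in (b). The sequence
\[
M_n=u_{m+1}(t_n\wedge\tau_7,X_{t_n\wedge\tau_7})
\]
is a martingale, bounded by $C$ by Lemma \ref{bounded}. Say that a round \emph{fails} if the event in (c) does not occur. As long as no round has failed, $X_{t_n}$ lies in a ball $B(z_{k_n};r_0)$, and $|M_n-U_n(k_n)|\le2\rho$.

Let $n_*$ be the first $n$ such that round $n-1$ has failed or $(n,k_n)$ is not good. Then $n_*\le N$. For $n<n_*$, round $n$ fails with conditional probability at most $\rho$. If it does not fail, then $|M_{n+1}-M_n|\le C/K$ by \eqref{sine} and \eqref{cell}. Hence
\[
E(M_{n_*}-M_0)^2\le CN(K^{-2}+\rho)\le C\kappa .
\]
If $n_*<N$ and no round has failed by then, we have $1<|\varphi_{n_*,k_{n_*}}|\le1+2/K$, whereas $\varphi_{0,0}=0$. By \eqref{sine}, in this case $|M_{n_*}-M_0|\ge1/2$. So $n_*<N$ has probability at most $C\kappa$. We fix $\kappa$ so that this is at most $1/2$.

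Removing the conditioning, we find the following for each $n<N$. With probability at least $1/8$, we have $\tau_7>t_n$ and $X_{t_n}\in B(z_k;r_0)$ for a good pair $(n,k)$.

In $\mathcal Z_{n,k}$, before the time $t_n+\rho^2\tau_*$, the eigenvalues of $a_{m+1}$ lie in $[1/2,2]$. By the Krylov--Safonov theorem, with conditional probability at least $1/C$ the process stays in $B(z_k;\rho/8)$ until that time and is then in $B(z_k+\rho\xi_*;\ell)$. This constant depends only on $d$, because after scaling by $\rho$ the geometry does.

From there on the process is a copy, scaled by $\ell$, of the one defining $\Theta_m$. By \eqref{copy} and the Markov property, its contribution to the integral defining $\Theta_{m+1}$ is at least
\[
\ell^2\cdot\lambda_{n,k}R^{-2}\ell^{-1}\cdot\Theta_m\ge(CK^3)^{-1}\Theta_m .
\]
The infimum over $e$ in $\Theta_m$ takes care of the affine part. Summing over the $N$ rounds proves the lemma.
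\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $q<2d+1$. By \eqref{volume} and Lemma \ref{growth},
\[
\Theta_m|\Gamma_m|^{-1/q}\ge\big(C^{-1}K^{(2d+1)/q-1}\big)^m\,\Theta_0|\Gamma_0|^{-1/q}.
\]
Fix $K$ so large that this tends to infinity. This also fixes $\Lambda$. Put $\theta_m=(\Theta_m|\Gamma_m|^{1/q})^{-1/2}$. Then $\theta_m|\Gamma_m|^{1/q}\to0$ and $\theta_m\Theta_m\to\infty$.

For $m\ge1$, choose $g_m\in C_0^\infty((1/4,1)\times B_1)$ with $g_m\ge1_{\Gamma_m}$ and $\|g_m\|_q\le2|\Gamma_m|^{1/q}$. Set
\[
b_m=\theta_mg_m\frac{\nabla u_m}{(|\nabla u_m|^2+\Theta_m^2/4)^{1/2}} .
\]
Then $b_m$ is regular, $\|b_m\|_q\to0$ and $\langle b_m,\nabla u_m\rangle\ge0$. On $\Gamma_m$ we have
\[
\langle b_m,\nabla u_m\rangle\ge\theta_m(|\nabla u_m|-\Theta_m/2).
\]
Therefore
\[
\int_0^1\!\!\int\langle b_m,\nabla u_m\rangle\,p_m^0(0,0;t,y)\,dy\,dt\ge\tfrac12\theta_m\Theta_m\longrightarrow\infty .
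\]
On the other hand, apply It\^o's formula to $u_m$ along the diffusion with drift $b_m$. By Lemma \ref{bounded},
\[
\int_0^1\!\!\int\langle b_m,\nabla u_m\rangle\,p_m(0,0;t,y)\,dy\,dt=E[\pi(1,X_1)]-u_m(0,0)\le2C_0 .
\]
So the minimum of $p_m/p_m^0$ on the support of $b_m$ tends to zero.

(ii) We use a simpler model with the single site $z_0$. It performs $S_0$ and then $N$ rounds, each consisting of $\mathcal D$ followed by $S_0$. Step 3 gives $a^*$ satisfying (b), and (c) with $j=k=0$. Let $\ell=\rho/100$. Define $a_{m+1}$ by inserting into $a^*$ a copy of $a_m$, scaled by $\ell$, at each point $(t_n+\rho^2/2,0)$. No gluing is needed. Define $\Gamma_{m+1}$ by the same copies, and let
\[
\Theta_m'=\inf_{|x|\le1}E_{0,x}\int_0^{\tau_7}1_{\Gamma_m}dt .
\]
With probability at least $(1-\kappa)/4$, the process stays in $B_7$ up to time $t_N$ and lies in $B_{r_0}$ at every time $t_n$. As at the end of the proof of Lemma \ref{growth},
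\[
\Theta'_{m+1}\ge C^{-1}N\ell^2\Theta_m'\ge C^{-1}\rho\,\Theta_m',\qquad
|\Gamma_{m+1}|\le N\ell^{d+2}|\Gamma_m|\le\rho^{d+1}|\Gamma_m| .
\]
If $r<d+1$ and $K$ is large, then $\Theta_m'|\Gamma_m|^{-1/r}\to\infty$. Take $c_m=(\Theta_m'|\Gamma_m|^{1/r})^{-1/2}g_m$, with $g_m$ as in (i) for the exponent $r$. Then $\|c_m\|_r\to0$, and the Feynman--Kac formula gives
\[
\int p_m(0,0;1,y)\,dy\ge E\int_0^1c_m\,dt\longrightarrow\infty .\qedhere
\]
\end{proof}

\end{document}
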